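# The exact price of not knowing the optimal allocation in contextual ranking and selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fixed-budget selection procedures are usually built to imitate the rate-optimal static allocation, which depends on the unknown means. We determine exactly what fraction of that allocation's error exponent an adaptive procedure can guarantee on all Gaussian instances. With $k$ treatments and $m$ contexts, the answer is $1/C_k$ for an explicit constant $C_k$ that does not depend on $m$. We have $C_2=1$, $C_3=(1+\sqrt2)/2$ and $C_k=\log k+O(1)$. A single procedure that does not know the budget attains this fraction. For $k\ge3$ the result is new even for $m=1$, the classical best-arm identification problem.

## 1. Problem, prior work and result

There are $m\ge1$ contexts, each with $k\ge2$ arms (treatments). Arm $i$ of context $c$ yields independent $N(\mu^c_i,1)$ samples. Known variances that depend on the context can be scaled to 1. Each context has a unique best arm, the one with the largest mean.

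A procedure adaptively takes at most $T$ samples and then names one arm per context. Let $\mathrm{PFS}_T(\mu)$ be the probability that some named arm is wrong. The three error measures of Du, Gao and Chen [1] are within constant factors of this one.

For a vector of means whose $n$ inferior arms have gaps $\Delta_1,\dots,\Delta_n>0$, define $r>0$ by
$$r^{-2}=\min_{t>0}\Big\{\sum_{i=0}^n t_i:\ \frac1{t_0}+\frac1{t_i}\le\Delta_i^2\ \ \forall i\ge1\Big\}=\min_{0<s<\min_i\Delta_i^2}\Big\{\frac1s+\sum_{i=1}^n\frac1{\Delta_i^2-s}\Big\}.\tag{1}$$
We apply $r$ both to mean vectors and to gap vectors. Put $R(\mu)^{-2}=\sum_c r(\mu^c)^{-2}$.

The best static allocation, chosen with knowledge of $\mu$, has error exponent $R(\mu)^2/2$. This is due to Glynn and Juneja [2] for $m=1$ and to [1] in general. The price of not knowing $\mu$ is
$$C(k,m)=\inf_{\text{procedures}}\ \sup_\mu\ \frac{R(\mu)^2/2}{\liminf_{T\to\infty}-T^{-1}\log \mathrm{PFS}_T(\mu)}.$$

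### Previously known results

The algorithms of [1] have sampling proportions that converge to the optimal allocation. Such convergence does not control the error exponent, and it can force the exponent to be zero (Li and Wan [3]). Qin [4] asked whether one procedure can attain an optimal exponent on every instance. The following was known about $C(k,m)$.

- **Two arms.** $C(2,1)=1$ (Kaufmann, Cappé and Garivier [5]).
- **Lower bounds.** After Carpentier and Locatelli [6], Degenne [7] proved $C(k,1)\ge\frac3{80}\log k$. The best bound is Goldberger's [8]: $C(k,1)\ge1+\sum_{n=2}^{k-1}(1+\sqrt n)^{-2}$.
- **Upper bounds.** Elimination gives $C(k,1)=O(\log k)$ [9] and $C(k,m)=O(\log km)$ [10]. Thresholding algorithms give $C(2,m)=O(1)$ [11].
- **Minimax theory.** For $m=1$, Komiyama, Tsuchiya and Honda [12] express minimax rates through a limit of multistage games. Komiyama, Jang and Honda [13] come within a factor of two of a one-stage game.

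To my knowledge, $C(k,m)$ was known for no pair other than $(2,1)$.

### The result

Write $\|z\|_w^2=\sum_iw_iz_i^2$ and $x_n=1+\sqrt n$. Set $\omega_1=\omega_2=\frac12$. For $j\ge3$, let $\omega_j$ be the least positive number such that
$$\sum_{i\le j}\omega_iz_i^2\ge r(z)^2\quad\text{for all }z\in\mathbb R^j\text{ with best arm }j.\tag{2}$$
Define $C_k=\omega_1+\dots+\omega_k$.

**Theorem.** *For all $k\ge2$ and $m\ge1$,*
$$C(k,m)=C_k.$$
*The infimum is attained by a procedure that does not know $T$. Let $J$ be the largest integer with $J(J+1)/2\le T$. If $J\ge km$, this procedure satisfies, for every $\mu$,*
$$\mathrm{PFS}_T(\mu)\le \Pr\Big(\chi^2_J\ge\frac{(T-kmJ)\,R(\mu)^2}{C_k}\Big).\tag{3}$$

Lemma 1 below shows that $1/\omega_{n+1}\in[n+2\sqrt n,\ n+2\sqrt n+1-2/n]$ for $n\ge2$. Hence $C_k=\log k+O(1)$, and $C_k$ strictly exceeds the bound of [8] for $k\ge3$. The optimal fraction of the oracle exponent is:

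| $k$ | 2 | 3 | 4 | 5 | 10 |
|---|---|---|---|---|---|
| $1/C_k$ | $1$ | $2\sqrt2-2$ | 0.734–0.739 | 0.672–0.680 | 0.524–0.536 |

In particular, with two treatments the optimal rate of [1] is attainable on every instance, for any number of contexts.

The lower bound refines Goldberger's multiscale construction. The main work is the matching procedure. It uses stored samples to observe data before allocating them, an idea from the delayed tracking of [12]; see also [13]. The new ingredients are a weighted vote that avoids the factor of two, an allocation that supports this vote with total weight exactly $C_k$, and a lossless way of combining contexts.

## 2. The weights and the lower bound

By (1), $r$ is symmetric, increasing and homogeneous of degree one in the gaps. Deleting an inferior arm increases it. It is concave in the gaps, because $\{r\ge1\}$ is a projection of the convex set $\{\Delta_i\ge(1/t_0+1/t_i)^{1/2},\ \sum t_i\le1\}$. Equal gaps give $r=\Delta/x_n$. Therefore
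$$r\le\tfrac12\min_i\Delta_i,\qquad r\le\frac1{nx_n}\sum_i\Delta_i.\tag{4}$$

**Lemma 1.**

(a) *For $n\ge2$, we have $x_n^2-1\le1/\omega_{n+1}\le x_n^2-2/n$ and $\sum_{i\le n}1/\omega_i\le n^2$. In particular $\omega_2>\omega_3>\cdots$.*

(b) *For $2\le j\le k$ there are $z^j\in\mathbb R^j$ with best arm $j$ and $r(z^j)=\|z^j\|_\omega=1$, and numbers $\beta_j\ge0$, such that $\sum_{j\ge\max(i,2)}\beta_j(z^j_i)^2=1$ for each $i\le k$.*

*Proof.* (a) We use induction, starting from $1/\omega_1+1/\omega_2=4$. Put $j=n+1$. Let $K$ be the closed convex set of $z\in\mathbb R^j$ with best arm $j$ and $r(z)\ge1$. The function
$$N(y)=\min_{z\in K}\Big(yz_j^2+\sum_{i\le n}\omega_iz_i^2\Big)$$
is continuous and nondecreasing for $y>0$.

By (4), Cauchy–Schwarz and $\sum_{i\le n}1/\omega_i\le n^2$, we have $N(y)\ge x_n^2/(1/y+1)$. Take all gaps equal to $x_n$, optimize the common shift, and use $\sum_{i\le n}\omega_i\le n/2$. This gives $N(y)\le x_n^2/(1/y+2/n)$. The bounds on $\omega_j$ follow, and $N(\omega_j)=1$. Since $x_n^2-2/n\le2n+1$, the induction continues.

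(b) Take $z^2=(-1,1)$. For $j=n+1\ge3$, let $z=z^j$ be the unique minimizer defining $N(\omega_j)$. By symmetry, $z_1=z_2$.

A minimum-norm point of $K$ satisfies $\langle z,z'\rangle_\omega\ge1$ for all $z'\in K$. Taking $z'=(0,\dots,0,x_n)$ gives $\omega_jz_j\ge1/x_n$, so $\omega_jz_j^2\ge1-x_n^{-2}$ by (a). Thus for $i<j$,
$$\omega_i\Big(\frac{z_i}{z_j}\Big)^2\le\frac{\omega_j}{x_n^2-1}\le\frac1{(n+2\sqrt n)^2}\le\frac1{\sqrt n\,x_n^3}\le\frac1{x_{n-1}^2}-\frac1{x_n^2}.$$
For $i\ge2$ we have $\omega_i\ge x_{i-1}^{-2}$, so telescoping gives $\sum_{j>i}(z_i^j/z_j^j)^2\le1$.

The downward recursion $b_i=1-\sum_{j>i}b_j(z^j_i/z^j_j)^2$, for $i=k,\dots,2$, therefore stays in $[0,1]$. Put $\beta_j=b_j/(z_j^j)^2$. The required equations hold for $i\ge2$, and the equation for $i=1$ coincides with that for $i=2$. ∎

**Proof that $C(k,m)\ge C_k$.** Suppose a procedure has exponent at least $\rho R(\mu)^2/2$ for all $\mu$, where $\rho>0$. Fix an instance $\nu$, and let $\alpha$ be a subsequential limit of the expected sampling proportions under $\nu$.

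The change-of-measure inequality [5, Lemma 1] says that, for any event $E$,
$$\tfrac12\sum_i \mathbb E_\nu[N_i]\,(\nu_i-\mu_i)^2\ge \mathrm{kl}\big(\Pr\nolimits_\nu E,\Pr\nolimits_\mu E\big).$$
Here the sum is over all arms, $N_i$ counts samples, and kl is binary relative entropy. Let $E$ be the event that the answer is correct for $\nu$. We obtain $\|\nu-\mu\|_\alpha^2\ge\rho R(\mu)^2$ whenever $\mu$ has a different correct answer.

For large $t$, give context 1 of $\nu$ the means $-t^{2i}$, $i=1,\dots,k$, and give the other contexts gaps $t^{2k+2}$. Form $\mu$ by replacing the first $j$ means of context 1 by $t^{2j+1}z^j$. By (1), $R(\mu)/t^{2j+1}\to1$.

Let $t\to\infty$ along a sequence on which $\alpha$ converges. The limiting proportions in context 1 satisfy $\sum_{i\le j}\alpha_i(z_i^j)^2\ge\rho$ for all $j\ge2$. By Lemma 1(b),
$$1\ge\sum_i\alpha_i\ge\rho\sum_j\beta_j=\rho\sum_j\beta_j\|z^j\|_\omega^2=\rho\, C_k.\qquad∎$$

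## 3. From a deterministic inequality to a procedure

A *design* assigns to each instance $\nu$, measurably, positive weights $w(\nu)$ on the $km$ arms with total $C_k$, and vote sizes $\Phi_c(\nu)\ge0$. We require that for all $\mu$ and $c$,
$$\|\nu-\mu\|^2_{w(\nu)}\pm2\,r(\mu^c)\,\Phi_c(\nu)\ \ge\ R(\mu)^2.\tag{5}$$
The sign is $+$ if $\mu^c$ and $\nu^c$ have the same best arm (they *agree*), and $-$ otherwise (they *disagree*).

**Proposition 2.** *Every design yields a procedure satisfying (3).*

*Proof.* Draw samples in blocks. The $j$th block consists of $j$ samples from one arm and starts with capacity $j$. Begin with one block per arm. Let $\nu$ be the array of means of the current blocks. It has no ties, almost surely.

Run an auxiliary clock. Each current block loses capacity at the rate that $w(\nu)$ gives its arm. In each context $c$, the best arm of $\nu^c$ gains votes at rate $\Phi_c(\nu)$. When a block is exhausted, replace it by a fresh block from the same arm. Stop when the budget does not cover the next block. In each context, name the arm with the most votes.

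Exactly $J$ blocks are drawn, and they contain at least $T-J$ samples. At most $(km-1)J$ capacity is left. So the final clock time $\theta$ satisfies $C_k\theta\ge T-kmJ$.

If context $c$ is answered wrongly, its true best arm has at most half of that context's votes. Integrating (5) over clock time then gives
$$\theta R(\mu)^2\le\int_0^\theta\|\nu-\mu\|_{w(\nu)}^2\,dt\le\sum_{j=1}^J j\,(\text{mean of block }j-\text{its true mean})^2.$$
Each standardized block mean is $N(0,1)$ conditionally on the past. The right side therefore has distribution $\chi_J^2$. ∎

Since $J\le\sqrt{2T}$, Chernoff's bound turns (3) into an exponent of at least $R(\mu)^2/(2C_k)$. It remains to construct a design.

## 4. One context

Let $P_n$ be the set of $w\in\mathbb R^{n+1}$ such that $w_1=\frac12$ and $(w_2,\dots,w_{n+1})$ is a convex combination of permutations of $(\omega_2,\dots,\omega_{n+1})$. Every $w\in P_{k-1}$ has total $C_k$.

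For a scalar $0<w\le\frac12$, define
$$L=\sqrt{2+1/w},\qquad \ell=4L-6,\qquad M=\frac{\ell^2+L^2}{2\ell}=\frac{17}{32}\ell+\frac38+\frac9{8\ell}.\tag{6}$$
All three functions decrease strictly in $w$ and equal 2 at $w=\frac12$. Also $M\ge L$. For $w\in P_n$ and $i\ge2$, write $L_i,\ell_i,M_i$ for their values at $w_i$. By convention $\ell_1=M_1=0$.

A *contrast for arm $b$* is a vector $(\gamma_i)_{i\ne b}\ge0$ such that $\sum\gamma_i\Delta_i\ge r(\Delta)$ for all $\Delta>0$. Its *mass* is $\Gamma=\sum\gamma_i$, and its *variance* is $\Gamma^2/w_b+\sum_{i\ne b}\gamma_i^2/w_i$.

The next two lemmas are proved in Section 6.

**Lemma 3.** *For $w\in P_n$ and $b\ge2$, some contrast for $b$ has variance at most 1 and satisfies*
$$\sum_{i\ne b}\gamma_i(\ell_b-\ell_i)\ge1,\qquad\sum_{i\ne b}\gamma_i(M_b-M_i)\ge\tfrac{25}{64}.\tag{7}$$

**Lemma 4.** *For $w\in P_n$, the gap vector $(M_2,\dots,M_{n+1})$ has $r\le1$.*

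Fix $\nu\in\mathbb R^k$. Label its best arm 1 and write $\delta_b=\nu_1-\nu_b$. Rescale so that $r(\nu)=1$, which gives $\delta_b\ge2$ for $b\ge2$.

**Lemma 5.** *There are $w^0,w^1\in P_{k-1}$, $\varphi\in[\frac{17}{32},1]$ and $\sigma\in(0,1]$ with the following property. Put*
$$\tau=\sqrt{1-\sigma^2},\qquad p=\varphi(1+\tau),\qquad A=\frac{4\varphi}{1+3\varphi}.$$
*For $\mu\in\mathbb R^k$ with a unique best arm, write $r=r(\mu)$ and $d_j=\|\nu-\mu\|_{w^j}$. If $\mu$ agrees with $\nu$, then*
$$d_0\ge|r-1|,\qquad d_1\ge A|r-1|,\qquad r\le p+\sigma d_1.\tag{8}$$
*If $\mu$ disagrees with $\nu$, then*
$$d_0^2\ge\max(r^2,\,2r+1),\qquad d_1\ge\max\big(r+\varphi,\ A(1+r)\big).\tag{9}$$

*Proof.* **Construction.** Let $\psi$ be $M$ (for $w^0$) or $\ell$ (for $w^1$), and let $\Psi'=\psi$. Take the maximizer $w$ over $P_{k-1}$ of the strictly concave function $\sum_{b\ge2}\Psi(w_b)/\delta_b$. Put $s_b=\delta_b/\psi(w_b)$.

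The point $w$ also maximizes the linear function $w'\mapsto\sum_{b\ge2}w'_b/s_b$. So does every vertex in a convex decomposition of $w$. Each such vertex gives the largest available weights to any sublevel set $S=\{i\ge2:s_i\le t\}$. Hence the restriction of $w$ to $\{1\}\cup S$ lies in $P_{|S|}$.

Let $s_*=\min_b s_b$ and $S_*=\{b:s_b=s_*\}$. Deleting the arms outside $\{1\}\cup S_*$ gives
$$1=r(\nu)\le s_*\,r\big((\psi(w_b))_{b\in S_*}\big).$$
By Lemma 4, $s_*\ge1$ when $\psi=M$. Since $\ell\le\frac{32}{17}M$, we get $s_*\ge\frac{17}{32}$ when $\psi=\ell$. In the latter case define $\varphi=\min(1,s_*)$.

**Three bounds.** Let $d=\|\nu-\mu\|_w$. Suppose $\mu$ has best arm $b\ne1$. Apply Lemma 3 on $\{1\}\cup\{i:s_i\le s_b\}$. On this set $\delta_i\le s_b\psi_i$, with equality at $b$. By Cauchy–Schwarz,
$$d\ge\sum_i\gamma_i\big[(\mu_b-\mu_i)+(\delta_b-\delta_i)\big]\ge r+s_b\sum_i\gamma_i(\psi_b-\psi_i).\tag{10}$$
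Using only arms 1 and $b$, together with (4), gives
$$d\ge(\delta_b+2r)/L_b.\tag{11}$$
If instead $\mu$ has best arm 1, its gaps satisfy
$$|\Delta_b-\delta_b|\le dL_b\quad\text{for all }b\ge2.\tag{12}$$
If $\delta_b\ge aL_b$ for all $b\ge2$, then (12), monotonicity and homogeneity give $d\ge a|r-1|$.

**The allocation $w^0$.** Here $\delta_b\ge M_b\ge L_b$, which proves the first part of (8).

In case of disagreement put $y=\sqrt{2r+1}$. By (10), $d_0\ge r+\frac{25}{64}$, and this is at least $y$ if $y\ge\frac{17}8$. If $y\le\frac{17}8$, then by (11) it suffices to show that $D=M+y^2-1-Ly\ge0$.

- If $L\le6$, then $M-L=9(L-2)^2/(2\ell)\ge(L-2)^2/4$. Hence $D\ge(y-L/2)^2$.
- If $L\ge6$, then $M\ge\frac{17}8L-\frac{45}{16}$. Hence $D\ge(3-y)^2-\frac1{16}>0$.

**The allocation $w^1$.** In case of disagreement, (10) gives $d_1\ge r+\varphi$. This is at least $A(1+r)$ when $r\ge3\varphi$. For $0\le r\le3\varphi$, use $\delta_b\ge\varphi(4L_b-6)$ and $\delta_b\ge2$:
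$$\frac{\delta_b+2r}{L_b}\ge4\varphi\,\frac{\delta_b+2r}{\delta_b+6\varphi}\ge A(1+r).$$
With (11), this proves (9). At $r=0$ it gives $\delta_b\ge AL_b$, and hence the second part of (8).

If $\varphi=1$, the last part of (8) holds with $\sigma=1$. Otherwise $\delta_b=\varphi\ell_b$ on $S_*$, and (12) gives $r\le G(d_1)$, where
$$G(d)=r\big((\varphi\ell_b+dL_b)_{b\in S_*}\big).$$
Since $(\ell-M)^2+L^2=M^2$, Cauchy–Schwarz gives $\varphi\ell+dL\le M\big(\varphi+\sqrt{\varphi^2+d^2}\big)$. By Lemma 4, $G(d)\le\varphi+\sqrt{\varphi^2+d^2}$.

The left side is concave, increasing and unbounded on $[0,\infty)$, and the right side is convex. So a line of some slope $\sigma\in(0,1]$ lies between them; take the largest such slope. Its intercept is at most $\inf_{d\ge0}\big(\varphi+\sqrt{\varphi^2+d^2}-\sigma d\big)=p$. ∎

By (8), $r-\varphi\le\sqrt{\varphi^2+d_1^2}$ in case of agreement. Together with (9), this gives
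$$d_1^2\pm2\varphi r\ge r^2.\tag{13}$$
This is (5) for $m=1$, so the Theorem is proved for one context.

## 5. Many contexts

For $0\le q<1$ and $\kappa>0$, define
$$F(r;q,\kappa)=\begin{cases}\dfrac{\kappa r^2}{(1-q)r^2+q\kappa},&r^2\le\kappa,\\[2mm] qr^2+(1-q)\kappa,&r^2\ge\kappa.\end{cases}$$
This function is convex in $q$, increasing in $\kappa$, and at most $qr^2+(1-q)\kappa$. Direct minimization gives
$$qF(r;q,\kappa)=\min_{q\le t\le1}\Big\{t^2r^2+(1-t)^2\frac{q\kappa}{1-q}\Big\}.\tag{14}$$

Fix $\nu\in\mathbb R^k$. A pair $w\in P_{k-1}$, $\Phi\ge0$ is *$(q,\kappa)$-valid* if for every $\mu$, with $r=r(\mu)$ and $d=\|\nu-\mu\|_w$,
$$\text{(S)}\quad d^2\ge q(r^2-\kappa),\qquad\qquad\text{(F)}\quad f:=d^2\pm2\Phi r\ge F(r;q,\kappa).$$
The sign is as in (5). The parameter $q$ will be the context's share of the budget.

**Lemma 6.** *For each $\nu$ there is a continuous nondecreasing function $\kappa:[0,1)\to(0,\infty)$ such that a $(q,\kappa(q))$-valid pair exists for every $q$.*

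**Completion of the proof of the Theorem.** Let $m\ge2$, and apply Lemma 6 to each $\nu^c$. Each function $q\kappa_c(q)$ increases continuously and strictly from 0. So there are shares $q_c>0$ with sum 1 for which all the $q_c\kappa_c(q_c)$ equal a common value $h$.

Multiply the valid weights and vote size of context $c$ by $q_c$. The total weight is then $C_k$.

Fix $\mu$ and $c$. Write $q=q_c$, $\kappa=\kappa_c(q)$, $r_i=r(\mu^i)$ and $R'^{-2}=\sum_{i\ne c}r_i^{-2}$. Let $E\ge0$ be the contribution of the other contexts to $\|\nu-\mu\|_w^2$. By (S) and Cauchy–Schwarz,
$$E\ge\sum_{i\ne c}(q_i^2r_i^2-q_ih)\ge(1-q)^2R'^2-(1-q)q\kappa.$$
So for $q\le t\le1$,
$$R(\mu)^2\le t^2r_c^2+(1-t)^2R'^2\le E+t^2r_c^2+(1-t)^2\frac{q\kappa}{1-q}.$$
By (14) and (F), $R(\mu)^2\le E+qf$, which is (5). All choices in the construction are Borel functions of $\nu$. Proposition 2 now applies. ∎

*Proof of Lemma 6.* We may assume $r(\nu)=1$. In general, multiply $\Phi$ by $r(\nu)$ and $\kappa$ by $r(\nu)^2$. Use the notation of Lemma 5. Then $A\ge\frac{68}{83}$, so $A^2>\frac23$. Taking $\mu=\nu$ in (8) shows that $p\ge1$.

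With $\alpha=\min(2q,1)$, define
$$w=\alpha w^1+(1-\alpha)w^0,\qquad\Phi=\alpha\varphi+1-\alpha,\qquad\lambda=\alpha A^2+1-\alpha,$$
$$\kappa_1=\frac{\lambda}{\lambda-q},\qquad\kappa_2=\frac{p^2}{1-\max(q,\frac12)\,\sigma^2},\qquad\kappa(q)=\min(\kappa_1,\kappa_2).$$
Here $\kappa_1=\infty$ if $q\ge\lambda$. The function $\kappa$ is continuous and nondecreasing.

*Condition (S).* In case of disagreement, $d\ge r$ by (9), so (S) holds. In case of agreement we use the following consequence of Cauchy–Schwarz, valid when $qb^2<1$:
$$r\le a+bd\quad\Longrightarrow\quad d^2\ge q\Big(r^2-\frac{a^2}{1-qb^2}\Big).$$
By (8), $r\le1+d/\sqrt\lambda$. So (S) holds with $\kappa_1$ for all $q$. It also holds with $\kappa_2$ for $q\ge\frac12$.

*Reduction to two cases.* It suffices to prove (F) when

1. $q\ge\frac12$ and $\kappa=\kappa_2$, or
2. $q\le\frac12$ and $\kappa=\kappa_1\le\kappa_2$.

Indeed, case 1 covers all $q\ge\frac12$ by monotonicity in $\kappa$. Suppose $q<\frac12$ and $\kappa_1(q)>\kappa_2$. On $[0,\frac12]$, $\kappa_2$ is a constant that is at least $1=\kappa_1(0)$. So $\kappa_1(q_*)=\kappa_2$ for some $q_*<q$. The pairs at $q_*$ and $\frac12$ are valid with this constant. Since $(w,\Phi)$ is affine in $q$ on $[0,\frac12]$ and $F$ is convex in $q$, the pair at $q$ is valid with it too.

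*Case 1.* Here $(w,\Phi)=(w^1,\varphi)$. We have the identity
$$\frac{(r-p)^2}{\sigma^2}+2\varphi r-qr^2-(1-q)\kappa=\frac{\big((1-q\sigma^2)r-\tau p\big)^2}{\sigma^2(1-q\sigma^2)}\ge0.$$
With (8), it proves (F) for agreement and $r\ge p$.

At $r=p$ the identity gives $2\varphi p\ge qp^2+(1-q)\kappa$. For disagreement, $f\ge r^2+\varphi^2$. This bound is at least $qr^2+(1-q)\kappa$ at $r=p$, and hence for all $r\ge p$.

For $r\le p$, both signs give $f\ge2\varphi r$. Since $q\ge\frac12$, the ratio $F/r$ increases on $(0,\sqrt\kappa]$, an interval that contains $p$. Hence $F/r\le F(p;q,\kappa)/p\le2\varphi$.

*Case 2.* Here
$$\kappa\le\kappa_2=\frac{2\varphi^2(1+\tau)^2}{1+\tau^2}\le4\varphi^2,\qquad 1-\tfrac32q\le\frac1\kappa\le1-q.$$

**Agreement.** By (8) and (13), $f\ge2q\max(2\varphi r,r^2)+(1-2q)(r^2+1)$. If $r^2\ge\kappa$, then $f\ge r^2\ge F$.

Otherwise put $y=r/\sqrt\kappa$ and $X=(1-q)(1-\frac32q)$. By AM–GM and Cauchy–Schwarz,
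$$\frac fF\ge\Big[2qy+(1-2q)\Big(y^2+\frac1\kappa\Big)\Big]\Big(1-q+\frac q{y^2}\Big)\ge4q\sqrt{q(1-q)}+(1-2q)\big(\sqrt q+\sqrt X\big)^2.$$
The first term is at least $2q-2q(1-2q)^2$.

The quadratic $4(1-q)-\frac{49}4q(1-\frac32q)$ has negative discriminant, so $2\sqrt{qX}\ge\frac72q(1-\frac32q)$. This gives $(\sqrt q+\sqrt X)^2\ge1+2q(1-2q)$. Adding the two terms yields $f/F\ge1$.

**Disagreement.** By (9),
$$f\ge\lambda+2q\big[A^2r^2+2(A^2-\varphi)r\big].\tag{15}$$
Here $A^2\ge\varphi$, because $(9\varphi-1)(1-\varphi)\ge0$. The right side of (15) minus $qr^2$ is nondecreasing in $r$. So it suffices to bound that right side below by $F$ for $r\le\sqrt\kappa$.

In this range $r\le2\varphi$. The bracket is then at least
$$(A^2+A^2/\varphi-1)\,r^2=\big(1-2(1-A)^2\big)r^2\ge\tfrac12(1.36)^2r^2.$$
By Cauchy–Schwarz,
$$\frac{\lambda+1.36^2qr^2}{F}=(\lambda+1.36^2qr^2)\Big(\frac{1-q}\kappa+\frac q{r^2}\Big)\ge\Big(\sqrt{(1-q)(\lambda-q)}+1.36\,q\Big)^2.$$
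Put $\eta=1-A^2<\frac13$, so that $\lambda=1-2\eta q$. Squaring shows that the last expression is at least 1 provided
$$2\eta(1-q)\le0.72-0.85\,q.$$
If $\eta\le0.29$, this holds for all $q\le\frac12$. If $\eta>0.29$, then $A<0.843$ and $\varphi<0.574$, so $\kappa<\frac43$. Hence $q<\frac14$, and the inequality holds again. ∎

## 6. Proofs of Lemmas 3 and 4

Both lemmas are immediate for $n=1$, where $w=(\frac12,\frac12)$ and we take $\gamma_1=\frac12$. Let $n\ge2$ and $x=x_n$. The tables below evaluate explicit elementary expressions, rounded in the safe direction.

### Proof of Lemma 3

**A family of contrasts.** For $\varepsilon\in[0,1]$ put $u=\varepsilon/(nx)$. Let $\gamma_i=u$ for $i\ne1,b$, and $\gamma_1=u+(1-\varepsilon)/2$. By (4), this is a contrast. Its mass is $\Gamma=(1-\varepsilon)/2+\varepsilon/x\ge1/x$.

Put $\zeta=(\sqrt n-1)/n\le\frac14$. The mass outside arm 1 is $(n-1)u=\varepsilon\zeta$.

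By convexity of $1/w$ and Lemma 1, $\sum_{i\ne1,b}1/w_i\le(n+1)^2-4$. Substituting this shows that the variance satisfies
$$\operatorname{var}(\varepsilon)\le\Gamma^2L_b^2+1-Q^2,\qquad Q=Q(\varepsilon)=\sqrt{1+2\varepsilon(1-\varepsilon)\zeta+\varepsilon^2\zeta^2}.$$
By convexity of $L$, we have $\sum_{i\ge2}L_i\le U_n:=\sum_{i=1}^n\sqrt{x_i^2+2-2/i}$.

If $\operatorname{var}(\varepsilon)\ge1$, then $L_b\ge Q/\Gamma$, and so
$$\sum_{i\ne b}\gamma_i(\ell_b-\ell_i)=(\Gamma+u)\ell_b-u\sum_{i\ge2}\ell_i\ \ge\ V(\varepsilon):=(\Gamma+u)\Big(\frac{4Q}\Gamma-6\Big)-u(4U_n-6n).$$
We claim that $V\ge1$ on $[0,1]$. Clearly $V(0)=1$.

**The endpoint $\varepsilon=1$.** Let $L^\circ=xQ(1)=\sqrt{x^2+(1-1/n)^2}$. Then $V(1)\ge1$ is equivalent to
$$U_n\le B_n:=(n+1)L^\circ-\tfrac32-\tfrac14nx.$$

| $n$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|---|
| $U_n\le$ | 4.62 | 7.58 | 10.82 | 14.30 | 17.98 | 21.86 | 25.91 | 30.12 | 34.50 | 39.02 |
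| $B_n\ge$ | 4.68 | 7.69 | 10.96 | 14.45 | 18.16 | 22.08 | 26.18 | 30.47 | 34.93 | 39.56 |

For $n\ge11$ we have $(n+1)(L^\circ-x)\ge(n-2)/(2x+\frac18)\ge1$. So $B_n\ge B'_n:=(\frac34n+1)x_n-\frac12$, and $B'_{11}>39.4>U_{11}$.

For $n\ge12$, with $t=\sqrt n$,
$$(B'_n-B'_{n-1})-(U_n-U_{n-1})\ge\frac{3x}4+\frac{3n+1}{8t}-\Big(x+\frac1t-\frac1{t^2}\Big)=\frac{t^3-2t^2-7t+8}{8t^2}>0.$$
Hence $V(1)\ge1$ for all $n$.

**Intermediate $\varepsilon$.** Let $\bar Q=1-\varepsilon+\varepsilon Q(1)$. Then
$$V(\varepsilon)-(1-\varepsilon)V(0)-\varepsilon V(1)=\frac4\Gamma\Big[(\Gamma+u)(Q-\bar Q)-\frac{\varepsilon(1-\varepsilon)(L^\circ-2)}{2nx}\Big].$$
We have $Q^2-\bar Q^2=2\varepsilon(1-\varepsilon)(1+\zeta-Q(1))$. Also $Q(1)\le1+\zeta/8$ and $Q,\bar Q\le\frac54$. So $Q-\bar Q\ge0.7\,\varepsilon(1-\varepsilon)\zeta$.

On the other hand, $L^\circ-2\le(n+x/8)\zeta\le1.2\,n\zeta$. Since $\Gamma\ge1/x$, the bracket is nonnegative. This proves the claim.

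By (6), $M_i-\frac{17}{32}\ell_i$ lies in $[\frac38,\frac{15}{16}]$ for $i\ge2$ and is 0 for $i=1$. For our family, the first inequality in (7) therefore implies
$$\sum\gamma_i(M_b-M_i)\ge\tfrac{17}{32}-\tfrac9{16}\zeta\ge\tfrac{25}{64}.$$
Thus (7) holds whenever $\operatorname{var}(\varepsilon)\ge1$.

**Conclusion.** We have $\operatorname{var}(0)=L_b^2/4\ge1$. If $\operatorname{var}(1)\le1$, choose $\varepsilon$ with variance exactly 1, and we are done.

Otherwise the uniform contrast ($\varepsilon=1$) satisfies (7). Let $\gamma$ be the unique contrast of minimum variance. We show that it works.

First, $\|z\|_w\ge r(z)$ for all $z$ with a unique best arm. For $w=\omega$ this follows from (2) by deleting the arms after the best one. If the best arm is 1 or 2, keep just those two arms and use (4). The inequality extends to $P_n$ by symmetry and by linearity of $\|z\|_w^2$ in $w$.

Let $z$ have minimum norm among vectors with best arm $b$ and $r\ge1$. Shift invariance gives $\sum w_iz_i=0$. The minimum-norm inequality then shows that $(-w_iz_i/\|z\|_w^2)_{i\ne b}$ is a contrast. Its variance is $\|z\|_w^{-2}\le1$, so $\gamma$ has variance at most 1.

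By exchanging coordinates, and by uniqueness, $w_i\ge w_j$ implies $\gamma_i\ge\gamma_j$. Thus $\gamma$ is ordered oppositely to $(\ell_i)$ and to $(M_i)$. Testing equal gaps shows that its mass is at least $1/x$. By Chebyshev's sum inequality, both sums in (7) are at least their values for the uniform contrast. ∎

### Proof of Lemma 4

Let $g(w)=w(0.15+\sqrt w)$, an increasing convex function. We first prove two estimates.

**(i) $M(w)^2\le2+1/g(w)$.** Put $t=\sqrt w$. The claim is
$$\big(tM(t^2)\big)^2\le2t^2+\frac1{t+0.15}.$$
By (6), $M$ is convex and increasing in $L$, and hence convex in $1/t$. So its perspective $tM(t^2)$ is convex in $t$, with limit $\frac{17}8$ at 0. Both sides of the claim are therefore convex.

On each interval below, the tangent to the right side at $t_0$ exceeds the left side at both endpoints. This proves (i).

| interval | $t_0$ | left side at endpoints, at most | tangent at endpoints, at least |
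|---|---|---|---|
| $[0,\,0.15]$ | 0.10 | 4.52, 3.10 | 5.58, 3.24 |
| $[0.15,\,0.3]$ | 0.25 | 3.10, 2.27 | 3.15, 2.36 |
| $[0.3,\,0.5]$ | 0.35 | 2.27, 1.81 | 2.37, 1.85 |
| $[0.5,\,1/\sqrt2]$ | 0.60 | 1.81, 2.00 | 1.99, 2.11 |

**(ii) $g(W_n/n)\ge1/(x^2-2)$, where $W_n=\omega_2+\dots+\omega_{n+1}$.** The claim is $H(W_n,n)\ge1$, where
$$H(W,n)=W\big(0.15+\sqrt{W/n}\big)\big(1+2/\sqrt n-1/n\big).$$
The function $H$ increases in $W$ and decreases in $n$.

Lemma 1 gives $W_n\ge\sum_{i\le n}(x_i^2-2/i)^{-1}$, and in particular $W_8\ge1.3039$. Comparing the later terms with $\int(1+\sqrt v)^{-2}dv$ gives
$$W_n\ge2\log x_{n+1}+2/x_{n+1}-1.969\qquad(n\ge8).$$
In each range below, $W$ is a lower bound for $W_n$ at the left endpoint, and $H(W,n)>1$ at the right endpoint.

| $n$ | $W$ | $n$ | $W$ | $n$ | $W$ |
|---|---|---|---|---|---|
| 2 | 0.707 | 12–15 | 1.519 | 91–140 | 2.939 |
| 3 | 0.854 | 16–21 | 1.688 | 141–225 | 3.302 |
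| 4 | 0.971 | 22–30 | 1.890 | 226–400 | 3.708 |
| 5–6 | 1.071 | 31–42 | 2.122 | 401–800 | 4.219 |
| 7–8 | 1.234 | 43–60 | 2.357 | 801–2000 | 4.855 |
| 9–11 | 1.363 | 61–90 | 2.622 | 2001–10000 | 5.720 |

For $n>10000$ we have $W_n>7$, so $H>0.15\,W_n>1$. This proves (ii).

**Conclusion.** Put $D_i=2+1/g(w_i)\ge M_i^2\ge4$ for $i\ge2$. By (1) and monotonicity, it suffices to show that
$$\frac1s+\sum_{i\ge2}\frac1{D_i-s}\ge1\qquad\text{for }0<s<\min_i D_i.$$

Suppose $s\ge2$. Then $1/(D_i-s)$ is an increasing convex function of $g(w_i)$. By Jensen's inequality and (ii), the average of the $g(w_i)$ is at least $1/(x^2-2)$. So $s<x^2$, and the sum is at least $n/(x^2-s)$. Finally,
$$\frac1s+\frac n{x^2-s}\ge\frac{(1+\sqrt n)^2}{x^2}=1.$$

Suppose $s<2$. Then $1/(D_i-s)\ge\frac2{4-s}\cdot\frac1{D_i-2}$. The case $s=2$ gives $\sum_i1/(D_i-2)\ge\frac12$. So the total is at least $1/s+1/(4-s)\ge1$. ∎

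## 7. Scope

The procedure is invariant under a common rescaling of the data. A variance shared by all arms therefore need not be known.

For $k=2$, the oracle exponent is attainable with arbitrary known variances. In each context, divide squared deviations by the variances and use the Neyman weights $\sigma_i/(\sigma_1+\sigma_2)$. Then $r=\Delta/(\sigma_1+\sigma_2)$ and $d\ge|r(\mu)\mp r(\nu)|$. So $\Phi=r(\nu)$ is valid with $\kappa=r(\nu)^2/(1-q)$, and the arguments of Sections 3 and 5 apply.

The Theorem does not cover arm-dependent variances for $k\ge3$, or the linear model of [1]. It concerns the worst-case ratio of exponents. Other procedures may do better on particular instances or at small budgets.

## References

1. J. Du, S. Gao, C.-H. Chen. A contextual ranking and selection method for personalized medicine. arXiv:2206.12640, 2022.
2. P. Glynn, S. Juneja. A large deviations perspective on ordinal optimization. Winter Simulation Conference, 2004.
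3. Z. Li, Y. Wan. Large deviations in ranking and selection: limits and value of targeting rate-optimal sample allocations. arXiv:2611.41669, 2026.
4. C. Qin. Open problem: optimal best arm identification with fixed-budget. COLT, 2022.
5. E. Kaufmann, O. Cappé, A. Garivier. On the complexity of best-arm identification in multi-armed bandit models. JMLR 17, 2016.
6. A. Carpentier, A. Locatelli. Tight (lower) bounds for the fixed budget best arm identification bandit problem. COLT, 2016.
7. R. Degenne. On the existence of a complexity in fixed budget bandit identification. COLT, 2023.
8. M. Goldberger. Fundamental limitations of fixed-budget best-arm identification. arXiv:2607.11635, 2026.
9. J.-Y. Audibert, S. Bubeck, R. Munos. Best arm identification in multi-armed bandits. COLT, 2010.
10. S. Bubeck, T. Wang, N. Viswanathan. Multiple identifications in multi-armed bandits. ICML, 2013.
11. A. Locatelli, M. Gutzeit, A. Carpentier. An optimal algorithm for the thresholding bandit problem. ICML, 2016.
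12. J. Komiyama, T. Tsuchiya, J. Honda. Minimax optimal algorithms for fixed-budget best arm identification. NeurIPS, 2022.
13. J. Komiyama, K. Jang, J. Honda. Rate-optimal design for anytime best arm identification. arXiv:2510.23199, 2025.
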